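\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{framed}
\usepackage[margin=1.0in]{geometry}

\newcommand{\AM}{\mathrm{AM}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\psd}{\mathrm{psd}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A Pseudo-Deterministic Proof for Graph Isomorphism\\ from One Count and One Hash}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goldwasser, Grossman and Holden proved that finding an isomorphism between two graphs is in \emph{pseudo-deterministic} $\AM$ ($\psd\AM$): an untrusted prover can lead a polynomial time verifier to a canonical isomorphism, and is unlikely to lead it to any other. We give a simpler proof of this theorem, in two steps:
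\begin{itemize}
\item
We attach to each isomorphism a set of efficiently checkable \emph{tickets}. For graphs on $n$ vertices, the lexicographically first isomorphism has exactly $n!$ tickets, and every other has at most $(1-1/n)\,n!$.
\item
The verifier sends one random binary matrix. The prover returns an isomorphism together with a tuple of its tickets that lies in the kernel of the matrix. With high probability the first isomorphism is the only one with such a tuple.
\end{itemize}
The protocol has two messages and public coins from the outset. It contains no non-isomorphism test and no algorithm for permutation groups, and its analysis needs no general theorem about interactive proofs.
\end{abstract}

\section{Introduction}

Gat and Goldwasser \cite{GG11} call a randomized search algorithm \emph{pseudo-deterministic} if, on each input, it returns one particular solution with high probability. Goldwasser, Grossman and Holden \cite{GGH} carried this notion over to interactive proofs. There the solution comes from an untrusted prover, who must be prevented from choosing it.

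Their main theorem \cite[Theorem 3.5]{GGH} is that finding an isomorphism between two graphs has such a proof with a constant number of rounds. They also showed that the same for an $\NP$-complete problem would collapse the polynomial hierarchy. So a proof of the theorem can be expected to use something special about isomorphisms. In this note we show that one counting identity is enough.

\subsection{Our Contribution}

Two proofs of the theorem are given in \cite{GGH}, and we know of no simpler one in later work. The first certifies generators of the automorphism group through Mathon's reduction \cite{M79}, and then computes a canonical coset representative with a permutation group algorithm. The second is the simpler of the two. The prover names an isomorphism $\phi$. Then, for each vertex $i$ and each value $v<\phi(i)$, it shows by a non-isomorphism test \cite{GMW} that no isomorphism agrees with $\phi$ before $i$ and sends $i$ to $v$.

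Both proofs run many private-coin protocols in parallel and argue that soundness survives. To reach the two-message public-coin definition of $\psd\AM$, they rely on the removal of private coins \cite{GS} and the collapse of rounds \cite{Babai}.

We do not rule out the smaller isomorphisms case by case. We use a set whose size is always $n!$, and remove part of it whenever $\phi$ could be made smaller. The claim that $\phi$ comes first then says that nothing was removed. This is a lower bound on the size of a single $\NP$ set, which can be checked by hashing.

\medskip
\noindent{\bf Our Results}

\begin{itemize}
\item
We prove that finding an isomorphism is in $\psd\AM$, with the same canonical output as in \cite{GGH} and with exponentially small error. The proof is all of Section~\ref{sec:GI}, and it quotes nothing beyond the union bound and Chebyshev's inequality.

One could shorten the second proof of \cite{GGH} by running its tests with the textbook public-coin protocol for non-isomorphism \cite[Section 8.2]{AB}. That subroutine already consists of a count and a hashing argument. Here a count and a hashing argument are the entire proof.
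\item
It is remarked in \cite{GGH} that, if the coins may be private, an oracle for graph isomorphism suffices for the prover. The appendix recovers this remark from the same count. The proof of the theorem does not use the appendix.
\end{itemize}

\subsection{Other Related Work}

The choice of the lexicographically first isomorphism, and the idea of examining the first position where another isomorphism departs from it, come from \cite{GGH}. Goemans, Goldwasser and Holden \cite{GoGH} apply the same approach, through proofs that smaller solutions do not exist, to problems solvable in polynomial time.

Our tools are classical. Proving that a set is large by exhibiting an element with a prescribed hash value is the method of Goldwasser and Sipser \cite{GS}. The textbook protocol for non-isomorphism \cite{AB} applies it to the $n!$ pairs consisting of a relabelled copy of a graph and an automorphism. Writing the number of automorphisms as a product of orbit sizes goes back to Sims \cite{Sims}, and Mathon \cite{M79} used it to count isomorphisms. What we add is to cut the $i$th factor of this product off at $\phi(i)$. The size of the resulting set singles out the first isomorphism, and so one hash can select it.

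\section{Definitions}

A \emph{search problem} is a relation $R$. A \emph{solution} for $x$ is a string $y$ with $(x,y)\in R$. The following is Definition 2.3 of \cite{GGH}. In it, $r$ is the verifier's public random string, $z$ is the prover's reply, and $\bot$ means rejection.

\begin{definition}[Pseudo-deterministic $\AM$]\label{def:psdam}
A search problem is in $\psd\AM$ if some polynomial time algorithm $V(x,r,z)$, with $r$ and $z$ of fixed polynomial lengths, behaves as follows. Each $x$ that has a solution has a solution $s(x)$ of polynomial length such that:
\begin{enumerate}
\item (Completeness) $\Pr_r[\exists z:\ V(x,r,z)=s(x)]\ge 2/3$.
\item (Soundness) $\Pr_r[\forall z:\ V(x,r,z)\in\{s(x),\bot\}]\ge 2/3$.
\end{enumerate}
Each $x$ without a solution satisfies $\Pr_r[\forall z:\ V(x,r,z)=\bot]\ge 2/3$.
\end{definition}

Our input is a pair of graphs $G_0,G_1$ on the vertex set $[n]=\{1,\dots,n\}$ with $n\ge2$. (Smaller graphs, and graphs of unequal sizes, need no prover.) For a permutation $\pi$ of $[n]$, the graph $\pi(G)$ has an edge $\{\pi(u),\pi(v)\}$ for each edge $\{u,v\}$ of $G$. An \emph{isomorphism} is a permutation $\phi$ with $\phi(G_0)=G_1$. We order permutations lexicographically by $(\phi(1),\dots,\phi(n))$, and write $\phi^*$ for the first isomorphism when there is one.

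\section{Pseudo-deterministic $\AM$ protocol for graph isomorphism}\label{sec:GI}

We first define the tickets and count them, and then give the protocol.

Suppose that $G_0$ and $G_1$ are isomorphic. Let $I$ be the set of isomorphisms, and let $X$ be the set of graphs of the form $\pi(G_0)$. For $\phi\in I$ put
\[
I_i(\phi)=\{\psi\in I:\ \psi(j)=\phi(j)\text{ for all }j\le i\},
\qquad
C_i(\phi)=\{\psi(i):\ \psi\in I_{i-1}(\phi)\}.
\]
Thus $I_0(\phi)=I$ and $I_n(\phi)=\{\phi\}$. The set $C_i(\phi)$ holds the possible images of $i$ once the earlier vertices have been mapped as in $\phi$.

\begin{definition}[Ticket]
A \emph{ticket} for $\phi\in I$ is a tuple
\[
(H,v_1,\dots,v_n)\in X\times C_1(\phi)\times\dots\times C_n(\phi)
\qquad\text{with } v_i\ge\phi(i)\text{ for all } i.
\]
The set of tickets for $\phi$ is denoted $T(\phi)$.
\end{definition}

A ticket can be checked in polynomial time given a \emph{witness}: a permutation $\pi$ with $\pi(G_0)=H$ and, for each $i$, an isomorphism $\psi_i\in I_{i-1}(\phi)$ with $\psi_i(i)=v_i$. Only the tickets, and not their witnesses, will be counted and hashed.

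\begin{lemma}\label{lem:count}
We have $|T(\phi^*)|=n!$, and $|T(\phi)|\le(1-1/n)\,n!$ for every other isomorphism $\phi$.
\end{lemma}

\begin{proof}
Fix $\phi\in I$. Sort all $n!$ permutations $\pi$ by the graph $\pi(G_0)$. There are $|X|$ classes. Each has $|I|$ members, because $\psi\mapsto\pi\phi^{-1}\psi$ maps $I$ bijectively onto the class of $\pi$.

In the same way, sort the members $\pi$ of $I_{i-1}(\phi)$ by the value $\pi(i)$. There are $|C_i(\phi)|$ classes. Each has $|I_i(\phi)|$ members, because $\psi\mapsto\pi\phi^{-1}\psi$ maps $I_i(\phi)$ bijectively onto the class $I_i(\pi)$ of $\pi$. (In both cases the inverse map is $\psi\mapsto\phi\pi^{-1}\psi$.)

Hence $n!=|X|\,|I|$ and $|I_{i-1}(\phi)|=|C_i(\phi)|\,|I_i(\phi)|$ for each $i$, so
\[
|X|\cdot|C_1(\phi)|\cdots|C_n(\phi)|=n!.
\]
It remains to see how many of these $n!$ tuples are removed by the conditions $v_i\ge\phi(i)$. If $\phi=\phi^*$, none are, since a value in $C_i(\phi^*)$ below $\phi^*(i)$ would come from an isomorphism that precedes $\phi^*$. If $\phi\ne\phi^*$, let $i$ be the first position where the two differ. Then $\phi^*(i)$ lies in $C_i(\phi)$ and is less than $\phi(i)$. So all tuples with $v_i=\phi^*(i)$ are removed, and they form a fraction $1/|C_i(\phi)|\ge1/n$ of the total.
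\end{proof}

Passing to $k$-tuples of tickets widens this gap until $\phi^*$ has far more tuples than all other isomorphisms together. We then keep a random selection of tuples, so sparse that only tuples for $\phi^*$ are likely to remain.

\begin{theorem}\label{thm:main}
For each $t\ge1$ there is a two-message public-coin protocol, whose verifier runs in time polynomial in $n$ and $t$, with the following properties. If $G_0$ and $G_1$ are not isomorphic, the verifier always rejects. If they are isomorphic, then over the verifier's coins:
\begin{enumerate}
\item with probability at least $1-2^{-t}$, some reply makes the verifier output $\phi^*$;
\item with probability at least $1-2^{-t}$, every reply makes the verifier output $\phi^*$ or $\bot$.
\end{enumerate}
In particular, taking $t=2$, finding an isomorphism between two graphs is in $\psd\AM$.
\end{theorem}

\begin{proof}
Put
\[
k=n(n^2+2t+1),\qquad N=(n!)^k,\qquad m=\lfloor\log_2N\rfloor-t,
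\]
so that $m\ge1$ and $2^t\le N/2^m<2^{t+1}$. Encode a $k$-tuple of tickets by a leading $1$ followed by its adjacency matrices and vertex numbers, written in fixed width. Distinct tuples become distinct nonzero vectors in $\F_2^{\ell}$, with $\ell=O(kn^2)$.

\begin{framed}
\noindent\textsc{First-Isomorphism}
\begin{enumerate}
\item The verifier sends a uniformly random matrix $M\in\F_2^{m\times\ell}$.
\item The prover sends an isomorphism $\phi$ and a tuple $w\in T(\phi)^k$ with $Mw=0$, together with a witness for each of the $k$ tickets.
\item The verifier checks that $\phi(G_0)=G_1$, that the witnesses prove $w\in T(\phi)^k$, and that $Mw=0$. It outputs $\phi$ if so, and $\bot$ otherwise.
\end{enumerate}
\end{framed}

The verifier runs in polynomial time. If the graphs are not isomorphic, its first check always fails, so suppose that they are. For nonzero $w$, the event $Mw=0$ has probability $2^{-m}$. These events are pairwise independent, because two distinct nonzero vectors over $\F_2$ are linearly independent.

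\emph{Completeness.} Let $Y$ be the number of $w\in T(\phi^*)^k$ with $Mw=0$. By Lemma~\ref{lem:count}, its mean is $\mu=N/2^m\ge2^t$. By pairwise independence, its variance is at most $\mu$. Chebyshev's inequality gives $\Pr[Y=0]\le1/\mu\le2^{-t}$. Whenever $Y>0$, the prover has a reply that yields $\phi^*$.

\emph{Soundness.} A reply can yield an output other than $\phi^*$ or $\bot$ only if $Mw=0$ for some $w$ in the set $B=\bigcup_{\phi\in I\setminus\{\phi^*\}}T(\phi)^k$. This set does not depend on $M$. By Lemma~\ref{lem:count},
\[
|B|\le n!\,(1-1/n)^kN\le e^{n^2-k/n}N\le2^{-2t-1}N.
\]
By the union bound, such a $w$ exists with probability at most $|B|/2^m\le2^{-2t-1}\cdot2^{t+1}=2^{-t}$.
\end{proof}

\section{Discussion and Open Problems}

\paragraph{Other isomorphism problems:} The proof uses only that permutations of $[n]$ act on the inputs in polynomial time, and that each object in an orbit has a unique encoding of polynomial length. It therefore applies equally to directed graphs, to hypergraphs, and to linear codes over a fixed finite field, written in reduced row echelon form, under permutations of the coordinates.

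\paragraph{The power of the prover:} The honest prover in Theorem~\ref{thm:main} runs in polynomial time with an $\NP$ oracle. It is asked in \cite{GGH} whether an oracle for graph isomorphism can suffice when the coins are public. We do not settle this. The step that appears to need more is finding a tuple of tickets in the kernel of $M$.

\begin{thebibliography}{99}

\bibitem{AB}
S. Arora and B. Barak.
\newblock \emph{Computational Complexity: A Modern Approach}.
\newblock Cambridge University Press, 2009.

\bibitem{Babai}
L. Babai.
\newblock Trading group theory for randomness.
\newblock In \emph{STOC}, 1985.

\bibitem{BK}
M. Blum and S. Kannan.
\newblock Designing programs that check their work.
\newblock \emph{Journal of the ACM}, 42(1), 1995.

\bibitem{GG11}
E. Gat and S. Goldwasser.
\newblock Probabilistic search algorithms with unique answers and their cryptographic applications.
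\newblock ECCC TR11-136, 2011.

\bibitem{GoGH}
M. Goemans, S. Goldwasser, and D. Holden.
\newblock Doubly-efficient pseudo-deterministic proofs.
\newblock arXiv:1910.00994, 2019.

\bibitem{GMW}
O. Goldreich, S. Micali, and A. Wigderson.
\newblock Proofs that yield nothing but their validity or all languages in NP have zero-knowledge proof systems.
\newblock \emph{Journal of the ACM}, 38(3), 1991.

\bibitem{GGH}
S. Goldwasser, O. Grossman, and D. Holden.
\newblock Pseudo-deterministic proofs.
\newblock In \emph{ITCS}, 2018. Statement numbers refer to arXiv:1706.04641.

\bibitem{GS}
S. Goldwasser and M. Sipser.
\newblock Private coins versus public coins in interactive proof systems.
\newblock In \emph{STOC}, 1986.

\bibitem{KST}
J. K\"obler, U. Sch\"oning, and J. Tor\'an.
\newblock \emph{The Graph Isomorphism Problem: Its Structural Complexity}.
\newblock Birkh\"auser, 1993.

\bibitem{M79}
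R. Mathon.
\newblock A note on the graph isomorphism counting problem.
\newblock \emph{Information Processing Letters}, 8(3), 1979.

\bibitem{Sims}
C. C. Sims.
\newblock Computational methods in the study of permutation groups.
\newblock In \emph{Computational Problems in Abstract Algebra}. Pergamon, 1970.

\end{thebibliography}

\appendix

\section{Alternate Protocol with Private Coins and a Weak Prover}

The protocol below is a variant of the second protocol of \cite{GGH}. It hides a permutation by random relabelling, as in \cite{GMW,BK}. As usual, we ignore the exponentially small error in sampling a permutation from coin flips.

We use one standard fact \cite{M79,KST}: with an oracle for graph isomorphism, one can decide in polynomial time whether a given partial map between two graphs extends to an isomorphism. Fixing one vertex at a time then finds the first such extension.

\begin{theorem}
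For each $t\ge1$ there is a three-message private-coin protocol, whose verifier runs in time polynomial in $n$ and $t$, with the following properties. Non-isomorphic graphs are always rejected. On isomorphic graphs, a polynomial time prover with an oracle for graph isomorphism always makes the verifier output $\phi^*$, and no prover obtains an output other than $\phi^*$ or $\bot$ with probability above $e^{-t}$.
\end{theorem}

\begin{proof}
The prover sends an isomorphism $\phi$, which the verifier checks. For each $i\in[n]$, the verifier then makes $tn$ challenges, all independent and sent at once. In each it secretly draws a uniform permutation $\pi$ fixing $\phi(1),\dots,\phi(i-1)$, and sends $H=\pi(G_1)$. The prover must answer with a permutation $\sigma$ that satisfies $\sigma(G_0)=H$ and agrees with $\phi$ before $i$. The verifier rejects if some answer is invalid or some isomorphism $\pi^{-1}\sigma$ precedes $\phi$. Otherwise it outputs $\phi$.

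The honest prover sends $\phi^*$. Each challenge has a valid answer, namely $\pi\phi^*$, so the prover can find one using its oracle. No isomorphism precedes $\phi^*$, so the verifier accepts.

Now take any prover, which we may assume deterministic, that sends an isomorphism $\phi\ne\phi^*$. Let $i$ be the first position where the two differ. Condition on all the graphs sent. This fixes the answers, which we may assume valid. The secret permutations remain independent, and each is uniform among those consistent with its challenge.

For a challenge at position $i$, the map $\pi\mapsto\pi^{-1}\sigma$ is a bijection from the consistent permutations onto $I_{i-1}(\phi)$, with inverse $\psi\mapsto\sigma\psi^{-1}$. So $\pi^{-1}\sigma$ is uniform in $I_{i-1}(\phi)$. The classes in the proof of Lemma~\ref{lem:count} have equal sizes, so $\pi^{-1}\sigma$ sends $i$ to $\phi^*(i)$ with probability $1/|C_i(\phi)|\ge1/n$. In that case it precedes $\phi$. The verifier therefore accepts with probability at most $(1-1/n)^{tn}\le e^{-t}$.
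\end{proof}

\end{document}
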